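\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Ring}{\mathsf{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kf}{\mathsf{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\OCat}{\mathsf{O}}
\newcommand{\Hecke}{\mathcal{H}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\Wak}{\mathcal{W}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Wh}{\mathsf{Wh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\SBim}{\operatorname{SBim}}
\newcommand{\SMod}{\operatorname{SMod}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pr}{\operatorname{pr}}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
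\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Quantum category O via moment graphs]{Quantum category O and the affine Hecke category via moment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short algebraic proof of Losev's theorem that every integral block of the quantum category $\mathcal{O}$ at an odd root of unity is the heart of the stabilized t-structure on an affine Hecke category. The proof covers singular blocks, small orders and the deformed version, and it constructs the t-structure along the way. We compare both sides with one explicit exact category of lattices. Coherent sheaves, reduction modulo $p$ and the center of the quantum group are not used.
\end{abstract}
\maketitle
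\tableofcontents

\section{Introduction}
\subsection{Quantum category $\OCat$}
A quantum group has several integral forms, whose representation theories diverge at roots of unity. This paper concerns Gaitsgory's mixed form \cite{Ga}, which has divided powers in the positive part only. Losev \cite{Lo} described the integral blocks of its category $\OCat$ in terms of the affine Hecke category. We give a simpler proof of his theorem.

Let $\g$ be a complex semisimple Lie algebra with Cartan subalgebra $\h$, Weyl group $W$, weight lattice $\Lambda$ and root lattice $\Lambda_0$. Short roots have $(\alpha,\alpha)=2$. Let $\epsilon$ be a root of unity of odd order $d>1$, prime to $3$ if $G_2$ occurs in $\g$. The mixed form is generated by $F_i$, $K_\nu$ $(\nu\in\Lambda)$ and $E_i^{(n)}$. Objects of $\OCat_\epsilon$ are finitely generated $\Lambda_0$-graded modules over its specialization at $\epsilon$, with weights bounded above and with $K_\nu$ acting in weight $\lambda$ by $\epsilon^{(\nu,\lambda)}$.

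The group $W^a=W\ltimes\Lambda_0$ acts on weights by $w\cdot\lambda=w(\lambda+\rho)-\rho$ and $t_\nu\cdot\lambda=\lambda+d\nu$. Its simple reflections are those in the walls of the alcove
$$A=\{\lambda\mid -d<\langle\lambda+\rho,\alpha^\vee\rangle<0\text{ for all }\alpha>0\}.$$
Fix an orbit $\Xi\subset\Lambda_0$. It meets $\overline A$ in one point $\lambda^\circ$, whose stabilizer $W_J$ is generated by a set $J$ of simple reflections. The block $\OCat^\Xi_\epsilon$ is the Serre span of the Verma modules with highest weights in $\Xi$.

\subsection{Main result}
Let $\Ring$ be the completed symmetric algebra of $\h\oplus\C\hbar$, and let $S$ be either $\Ring$ or its residue field $\C$. The category $\OCat_\C:=\OCat_\epsilon$ has a deformation $\OCat_\Ring$, and we denote Verma modules by $\Delta_S(\lambda)$.

On the other side, ${}_J\Hecke_\Ring$ and ${}_J\Hecke_\C$ are the bounded homotopy categories of singular Soergel bimodules and modules. The affine braid group acts on them from the right, and it contains the lattice of elements $J_\nu$, $\nu\in\Lambda_0$. Write ${}_J\Hecke_S^{\leqslant0}$ for the nonpositive part of the perverse t-structure. The \emph{stabilized} t-structure, which goes back to \cite{FG,BLin}, is specified by its nonpositive part
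$${}_J\Hecke_S^{st,\leqslant0}:=\{\Fc\mid \Fc*J_\nu\in{}_J\Hecke_S^{\leqslant0}\text{ for all }\nu\in\Lambda_0\}.$$
These notions and the objects $\Delta_S^{st}(W_Jx)$ are recalled in Section \ref{SS_Hecke}.

\begin{Thm}\label{Thm:main}
For $S=\C$ and for $S=\Ring$ there is an $S$-linear triangulated equivalence $\Psi_S:{}_J\Hecke_S\xrightarrow{\sim}D^b(\OCat_S^\Xi)$ such that
\begin{enumerate}
\item $\Psi_S(\Delta_S^{st}(W_Jx))\cong\Delta_S(x^{-1}\cdot\lambda^\circ)$ for all $x\in W^a$;
\item $\Psi_S$ identifies ${}_J\Hecke_S^{st,\leqslant0}$ with $D^{b,\leqslant0}(\OCat^\Xi_S)$.
\end{enumerate}
In particular, the stabilized t-structure exists, and its heart ${}_J\OCat_S^{st}$ is equivalent to $\OCat_S^\Xi$, with standard objects matched as in (1).
\end{Thm}

The last sentence is \cite[Theorem 1.3.1]{Lo} for $S=\C$ and \cite[Theorem 6.1.1]{Lo} for $S=\Ring$. The heart inherits the highest weight structure of $\OCat^\Xi_S$, and its derived category is ${}_J\Hecke_S$. These are properties (S1) and (S2) in \cite{Lo}. No result of \cite{Lo} is used below.

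\subsection{Description of approach}
In \cite{Lo} the heart and its highest weight structure are built first. This relies on the coherent realization of the Hecke category \cite{B,BLin}, on the modular category $\OCat$ \cite{Lo2}, and on lifting from characteristic $p$ to $\C$ and then to $\Ring$. We prove the derived equivalence first, and then transport the t-structure from the quantum side. The equivalence passes through an exact category $\Lat^{st}(\Xi)$ of free $\Ring$-modules with extra structure:
$${}_J\Hecke_\Ring\xrightarrow{\ \sim\ }D^b(\Lat^{st}(\Xi))\xleftarrow{\ \sim\ }D^b(\OCat_\Ring^\Xi).$$

The left arrow is tautological, because Soergel bimodules are objects of $\Lat^{st}(\Xi)$. We must show that they have no higher extensions there. A higher extension is a product of extensions of degree one. After a large translation, each factor is an extension for the Bruhat order, so it lifts to ${}_J\Hecke_\Ring$. The product therefore lifts to a morphism $B\to B'[i]$ in a homotopy category, and such a morphism is zero.

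The right arrow is Losev's Whittaker functor. We deduce its faithfulness at $\epsilon$ from Lusztig's Frobenius map and a dimension count, in place of the Azumaya locus and the quantum coadjoint action. Faithfulness makes a certain map of free $\Ring$-modules split. Together with the Shapovalov determinant, this splitting determines the image of the functor, and so replaces the Rouquier--Soergel theory of \cite{Lo}.

Beyond general algebra, the inputs are the braid relations for Rouquier complexes, the basic properties of Demazure operators, the four facts (Q1)--(Q4) of Section \ref{SS_quantum}, and the existence of a dense Borel orbit in $\n$.

\subsection{Related work}
The theorem, the ring $\Ring$, the Whittaker functor and the use of a dense Borel orbit to prove faithfulness are all due to Losev \cite{Lo}. Situ studied deformations of $\OCat_\epsilon$ in \cite{Si1}. He obtained coherent descriptions of the Steinberg block \cite{Si2} and, under restrictions on $d$, of the principal block \cite{Si3}. Chen and Fu \cite{CF} relate $\OCat_\epsilon$ to affine Lie algebras, and Vu \cite{Vu} treats quantum Harish-Chandra bimodules. Geometric constructions of the stabilized t-structure on large categories of sheaves appear in \cite{ADR,RS}.

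Recovering a deformed category from codimension one is the method of \cite{AJS,F1,R2}. Our lattices are a version of Fiebig's modules with Verma flags \cite{F1,F2}, phrased in the manner of Abe \cite{Ab1}. Moment graphs with the stabilized order are studied in \cite{La,FL,Ab2}. Lemma \ref{Lem:swap} and Section \ref{SS_Bruhat} adapt known arguments from \cite{So,F2,LW,Go}. We include proofs because $\h\oplus\C\hbar$ is not reflection faithful. As far as we know, the new points are the proofs of Theorem \ref{Thm:Hecke}, Proposition \ref{Prop:faithful} and Theorem \ref{Thm:quantum}.

\section{Lattices on moment graphs}
\subsection{Setting}
Let $V=\mathbb{R}\otimes\Lambda_0$, with the dot action of $W^a$. We view $\hat\h=\h\oplus\C\hbar$ as the space of affine functions on $V$, where $\xi(\lambda)=\langle\lambda+\rho,\xi\rangle$ for $\xi\in\h$ and $\hbar$ is the constant $-d$. Then $W^a$ acts faithfully on $\hat\h$ and on $\Ring$, and $t_\nu\xi=\xi+\langle\nu,\xi\rangle\hbar$. Let $\m$ be the maximal ideal of $\Ring$ and $\F$ its fraction field. The letter $\p$ always denotes a height $1$ prime of $\Ring$. Any free $\Ring$-module $L$ of finite rank satisfies
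\begin{equation}\label{eq:Hartogs}
L=\bigcap\nolimits_\p L_\p\quad\text{inside }L_\F:=L\otimes_\Ring\F.
\end{equation}

An \emph{affine root} is an element $a=\alpha^\vee+k\hbar$ with $\alpha>0$ and $k\in\Z$. Its reflection is $s_a\cdot\lambda=\lambda-a(\lambda)\alpha$, and $s_a$ acts trivially on $\Ring/(a)$. Distinct affine roots generate distinct prime ideals.

A $W^a$-stable subset $X\subset V$ is the vertex set of a graph in which $\lambda$ is joined to $s_a\cdot\lambda$ whenever $a(\lambda)\neq0$. We use two orientations, indexed by $\bullet\in\{-,st\}$:
\begin{itemize}
\item \emph{Bruhat} ($-$): $\lambda\to s_a\cdot\lambda$ if $a(\lambda)$ has the sign that $a$ has on $A$;
\item \emph{stabilized} ($st$): $\lambda\to s_a\cdot\lambda$ if $a(\lambda)<0$.
\end{itemize}
There are no oriented cycles, since Bruhat arrows increase the distance to a point of $A$ and stabilized arrows increase $\langle\cdot,\rho^\vee\rangle$. For given $a$ and sufficiently dominant $\nu$, the function $t_\nu a$ is negative on $A$. Hence:
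\begin{itemize}
\item[(T)] If $C\subset X$ is finite and $\nu\in\Lambda_0$ is sufficiently dominant, then $t_\nu$ carries the stabilized orientation on $C$ to the Bruhat orientation on $C+d\nu$.
\end{itemize}

\subsection{The exact category}
Fix $X$ and an orientation $\bullet$. A \emph{lattice} is a free $\Ring$-module $L$ of finite rank with a decomposition $L_\F=\bigoplus_{\lambda\in X}L^\lambda$. Morphisms are $\Ring$-linear maps that respect the decompositions. The \emph{support} of $L$ is $\{\lambda\mid L^\lambda\neq0\}$. We write $\Ring(\lambda)$ for $\Ring$ placed at $\lambda$.

Functions $z:X\to\F$ act on $L_\F$ componentwise. Let $Z_\p(X)$ be the ring of all functions $X\to\Ring_\p$ if $\p$ is not generated by an affine root. If $\p=(a)$, let it be the subring defined by $z(\lambda)\equiv z(s_a\cdot\lambda)\bmod a$ for all $\lambda$.

An \emph{enumeration} of a finite subset of $X$ is a listing $\lambda_1,\dots,\lambda_n$ such that $\lambda_i\to\lambda_j$ implies $j<i$. If the subset contains the support of $L$, we set $L_i:=L\cap(L^{\lambda_1}\oplus\dots\oplus L^{\lambda_i})$, so that $L_i/L_{i-1}\subset L^{\lambda_i}$.

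\begin{defi}
The category $\Lat^\bullet(X)$ consists of the lattices $L$ such that
\begin{itemize}
\item[(L1)] $L_\p$ is stable under $Z_\p(X)$ for every $\p$;
\item[(L2)] for some enumeration, all $L_i/L_{i-1}$ are free over $\Ring$.
\end{itemize}
\end{defi}

\begin{Lem}\label{Lem:swap}
For $L\in\Lat^\bullet(X)$, condition (L2) holds for every enumeration, and the submodules $\gr_{\lambda_i}L:=L_i/L_{i-1}\subset L^{\lambda_i}$ do not depend on the enumeration.
\end{Lem}
\begin{proof}
Points outside the support play no role. Two enumerations of the support are connected by swaps of consecutive terms $\lambda_i,\lambda_{i+1}$ that are not joined by an edge. Suppose (L2) holds before a swap, so that $M=L_{i+1}/L_{i-1}$ is free. Every $Z_\p(X)$ contains a function equal to $1$ at $\lambda_i$ and to $0$ at $\lambda_{i+1}$. By (L1) and (\ref{eq:Hartogs}), $M$ is stable under the projections onto its two components. So it is their direct sum, and the swap changes neither subquotient.
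\end{proof}

Thus each $\gr_\lambda$ is a functor to free $\Ring$-modules. Call $L'\to L\to L''$ a \emph{conflation} if every $\gr_\lambda$ turns it into a short exact sequence. A conflation is then a short exact sequence of $\Ring$-modules.

If a morphism is surjective on all $\gr_\lambda$, the snake lemma shows that its kernel lies in $\Lat^\bullet(X)$ and completes it to a conflation. The same holds for the cokernel of a morphism that is split injective on all $\gr_\lambda$. The pullbacks and pushouts in Quillen's axioms are such kernels and cokernels, so $\Lat^\bullet(X)$ is an exact category. It is idempotent complete because $\Ring$ is local. The subcategory $\Lat_C^\bullet$ of objects supported in $C\subset X$ is the extension closure of the $\Ring(\lambda)$, $\lambda\in C$.

\subsection{Derived categories}
We recall two facts about an idempotent complete exact category $\Lat$, see \cite{Ke} and \cite[Appendix A]{Po}.
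\begin{itemize}
\item[(D1)] $\Lat$ is a full, extension closed subcategory of $D^b(\Lat)$ without negative extensions. Distinguished triangles with terms in $\Lat$ correspond to conflations. In particular, the first two arrows of such a triangle determine the third \cite[1.1.10]{BBD}.
\item[(D2)] For $L,L'\in\Lat$ and $i>0$, every morphism $L\to L'[i]$ is a composition of $i$ morphisms of degree one between objects of $\Lat$.
\end{itemize}

\section{Affine Hecke category}
\subsection{Definitions}\label{SS_Hecke}
In this section $J$ is any set of simple reflections with $W_J$ finite, and $\Ring^J:=\Ring^{W_J}$. We write $*$ for $\otimes_\Ring$.

\subsubsection{Soergel bimodules}
Let $\pi_J$ be the restriction from $\Ring$-bimodules to $\Ring^J$-$\Ring$-bimodules, and let $\pi^J=\Ring\otimes_{\Ring^J}?$ be its left adjoint. For a simple reflection $s$ with affine root $a_s$, put $B_s=\Ring\otimes_{\Ring^s}\Ring$. The category ${}_J\SBim$ consists of the direct summands of finite sums of bimodules $\pi_J(B_{s_1}*\dots*B_{s_k})$. It is $\Ring$-linear through the right action. The category ${}_J\SMod$ has the same objects, with morphisms $\Hom(B,B')\otimes_\Ring\C$. We set
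$${}_J\Hecke_\Ring=K^b({}_J\SBim),\qquad{}_J\Hecke_\C=K^b({}_J\SMod),$$
and write $\Fc\mapsto\overline{\Fc}$ for the specialization functor.

\subsubsection{Standard objects}
Consider the Rouquier complexes $\Delta^-(s)=[B_s\to\Ring]$ and $\nabla^-(s)=[\Ring\to B_s]$, with $B_s$ in degree $0$. The differentials are the multiplication and $1\mapsto a_s\otimes1+1\otimes a_s$. These complexes are mutually inverse and satisfy the braid relations \cite{R1}. They fit into triangles
\begin{equation}\label{eq:triangles}
\Delta^-(s)\to B_s\to\Ring\xrightarrow{+1},\qquad \Ring\to B_s\to\nabla^-(s)\xrightarrow{+1}.
\end{equation}
Products along reduced expressions define $\Delta^-(x)$ and $\nabla^-(x)$. The homomorphism $\nu\mapsto J_\nu$ is determined by $J_\nu=\nabla^-(t_\nu)$, equivalently $J_{-\nu}=\Delta^-(t_{-\nu})$, for dominant $\nu$. For $x=wt_\mu$ put
$$\Delta^{st}(x):=\Delta^-(xt_{-\nu})*J_\nu,\quad\text{where $\nu-\mu$ is dominant.}$$
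The choice of $\nu$ is immaterial, since $\ell(xt_{-\nu}t_{-\nu'})=\ell(xt_{-\nu})+\ell(t_{-\nu'})$ for dominant $\nu'$. It follows that $\Delta^{st}(1)\cong\Ring$ and $\Delta^{st}(x)*J_\nu\cong\Delta^{st}(xt_\nu)$ for all $\nu$.

We set $\Delta^\bullet_\Ring(W_Jx):=\pi_J\Delta^\bullet(x)$. This depends only on the coset, because $\pi_J\Delta^-(s)\cong\pi_J\Ring$ for $s\in J$. Its specialization is $\Delta^\bullet_\C(W_Jx)$.

\subsubsection{Perverse t-structure and braid group action}
Two more structures enter the statement of Theorem \ref{Thm:main}, and we need one property of each.

The first is the perverse t-structure, whose heart is a highest weight category with standard objects $\Delta_S^-(W_Jx)$, see \cite[Section 6]{EL}. Its nonpositive part ${}_J\Hecke_S^{\leqslant0}$ is the extension closure of the objects $\Delta_S^-(W_Jx)[n]$, $n\geqslant0$. The reader may take this as the definition.

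The second is the right braid group action on ${}_J\Hecke_\C$. We use only that the functors $?*J_\nu$ are triangulated and satisfy
\begin{equation}\label{eq:action}
\overline{\Fc}*J_\nu\cong\overline{\Fc*J_\nu}.
\end{equation}
Remark \ref{Rem:action} recalls how such functors are obtained.

\begin{Lem}\label{Lem:nonpositive}
We have $\Delta_S^{st}(W_Jx)\in{}_J\Hecke_S^{st,\leqslant0}$ for all $x$.
\end{Lem}
\begin{proof}
By (\ref{eq:action}) we may take $S=\Ring$, and by applying $\pi_J$ we may take $J=\varnothing$. Each $\Delta^{st}(x)*J_\nu$ has the form $\Delta^-(y)*\nabla^-(y')$. So it is enough to check that $\Delta^-(y)*\nabla^-(s)$ is nonpositive. If $ys<y$, this object is $\Delta^-(ys)$. Otherwise (\ref{eq:triangles}) exhibits it as an iterated extension of $\Delta^-(ys)$, $\Delta^-(y)$ and $\Delta^-(y)[1]$.
\end{proof}

\subsection{Soergel bimodules as lattices}\label{SS_Bruhat}
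\subsubsection{Induction and restriction}
Choose $\lambda_J\in\overline A$ with stabilizer $W_J$. It need not be integral. Identify $W_J\backslash W^a$ with $X_J:=W^a\cdot\lambda_J$ by $W_Jx\mapsto x^{-1}\cdot\lambda_J$. The edges of $X_\varnothing=W^a$ join $x$ to $xs_a$, and Bruhat arrows increase the length.

For $f\in\Ring^J$, the function $W_Jx\mapsto x^{-1}(f)$ lies in every $Z_\p(X_J)$. So it preserves each $L\in\Lat^\bullet(X_J)$, and this defines a left action of $\Ring^J$. By Galois theory, distinct cosets give distinct characters $\Ring^J\to\F$. Hence $\Lat^\bullet(X_J)$ is a full subcategory of $\Ring^J$-$\Ring$-bimodules. For $J=\varnothing$, the $\Ring(x)$ are the graph bimodules, and $\Ring(x)*\Ring(y)\cong\Ring(xy)$.

Let $\partial_s=a_s^{-1}(1-s)\in\F\rtimes W^a$, and let $\partial_u$ be the product of these along a reduced expression of $u$. We have $\partial_u\in\F^\times u+\sum_{u'<u}\F u'$. The following facts are classical \cite{De,KK}. The ring $\Ring$ is free over $\Ring^J$. The $\partial_u$, $u\in W_J$, form an $\Ring$-basis of $\End_{\Ring^J}(\Ring)$. For the longest element $w_J$, the $\Ring^J$-valued pairing $\partial_{w_J}(fg)$ on $\Ring$ is perfect. In particular, $B_s*?$ is self-adjoint.

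\begin{Lem}\label{Lem:functors}
For either orientation, $\pi_J$ and $\pi^J$ restrict to exact functors between $\Lat^\bullet(X_\varnothing)$ and $\Lat^\bullet(X_J)$.
\end{Lem}
\begin{proof}
{\it Step 1}. The projection $\pr:X_\varnothing\to X_J$ is equivariant and moves each point within the closure of its alcove. So it either contracts an arrow or maps it to an arrow. Thus an enumeration of $C\subset X_J$, together with enumerations of the fibers, gives an enumeration of $\pr^{-1}(C)$. It follows that $\pi_JL$ satisfies (L2), and that $\gr_\lambda\pi_JL$ is naturally filtered by the $\gr_xL$, $x\in\pr^{-1}(\lambda)$. Condition (L1) holds because $Z_\p(X_J)$ pulls back into $Z_\p(X_\varnothing)$. This settles $\pi_J$.

{\it Step 2}. Let $\lambda\in X_J$. Among the alcoves around $\lambda$, one lies on the source side of every root hyperplane through $\lambda$. Let $x\in\pr^{-1}(\lambda)$ correspond to it. Then $u\mapsto ux$ identifies $W_J$, with its Bruhat orientation, with $\pr^{-1}(\lambda)$. Moreover, $\pi^J\Ring(\lambda)=(\Ring\otimes_{\Ring^J}\Ring)*\Ring(x)$.

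The right $\Ring$-module $\Ring\otimes_{\Ring^J}\Ring$ is dual to $\End_{\Ring^J}(\Ring)$, and the functional $u^{-1}$ extracts its component at $u$. In the basis dual to $(\partial_{u^{-1}})$, the vector indexed by $u$ has a nonzero component at $u$, and its other components are at elements $u'>u$. So $\pi^J\Ring(\lambda)$ satisfies (L2).

For general $L$, the bimodule $\pi^JL$ is filtered by the $\pi^J\Ring(\lambda)\otimes_\Ring\gr_\lambda L$. Hence it satisfies (L2), and its subquotient at $y$ is naturally $\gr_{\pr(y)}L$. This also gives exactness.

{\it Step 3}. It remains to prove (L1) for $\pi^JL$. The algebra $\F\rtimes W^a$ acts on functions $W^a\to\F$ by $(fz)(x)=x^{-1}(f)z(x)$ and $(uz)(x)=z(u^{-1}x)$. We claim that $Z_\p(X_\varnothing)$ is preserved by $\partial_s$, which acts by
$$(\partial_sz)(x)=\frac{z(x)-z(sx)}{x^{-1}(a_s)}.$$
If $x^{-1}(a_s)\notin\p$, the denominator is a unit of $\Ring_\p$. If in addition $\p=(a)$, then replacing $x$ by $xs_a$ changes neither numerator nor denominator modulo $a$. In the remaining case $\p=(a)$ with $a=\pm x^{-1}(a_s)$. Then $sx=xs_a$, the numerator is divisible by $a$, and $\partial_sz$ has equal values at $x$ and $sx$. This proves the claim.

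Let $f_i,f_i^*$ be dual bases of $\Ring$ over $\Ring^J$. The identity $\sum_if_i\partial_{w_J}f_i^*=1$ holds on $\Ring$, hence in $\F\rtimes W_J$. So any $z\in Z_\p(X_\varnothing)$ equals $\sum_if_iz_i$, where $z_i=\partial_{w_J}(f_i^*z)$. Each $z_i$ is $W_J$-invariant and therefore lies in $Z_\p(X_J)$. Both $f_i$ and $z_i$ preserve $\Ring\otimes_{\Ring^J}L_\p$, so $z$ does too.
\end{proof}

\subsubsection{Rouquier complexes}
Since $B_s*?=\pi^{\{s\}}\pi_{\{s\}}$, Soergel bimodules act on $\Lat^\bullet(X_\varnothing)$ by exact functors. Hence complexes of them act on $D^b(\Lat^\bullet(X_\varnothing))$. Also, ${}_J\SBim$ is a full subcategory of $\Lat^\bullet(X_J)$ for both orientations. We obtain tautological functors
$$\Phi^\bullet:{}_J\Hecke_\Ring\to D^b(\Lat^\bullet(X_J)).$$

\begin{Lem}\label{Lem:standards}
We have $\Phi^\bullet(\Delta_\Ring^\bullet(\lambda))\cong\Ring(\lambda)$ for all $\lambda\in X_J$.
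\end{Lem}
\begin{proof}
As $\pi_J$ is exact, we may assume $J=\varnothing$. The claim holds for $x=1$, so it suffices to pass from $x$ to $sx$. We have
\begin{equation}\label{eq:recursion}
\Delta^\bullet(sx)\cong\begin{cases}\Delta^-(s)*\Delta^\bullet(x)&\text{if }x\to sx,\\ \nabla^-(s)*\Delta^\bullet(x)&\text{if }sx\to x.\end{cases}
\end{equation}
For the Bruhat orientation this is the definition, and the stabilized case follows by (T). The differentials of $\Delta^-(s)$ and $\nabla^-(s)$ give short exact sequences
$$\Ring(sx)\to B_s*\Ring(x)\to\Ring(x),\qquad \Ring(x)\to B_s*\Ring(x)\to\Ring(sx).$$
If $x\to sx$, the first is a conflation, so $\Delta^-(s)*\Ring(x)\cong\Ring(sx)$ in the derived category. If $sx\to x$, the second is a conflation, so $\nabla^-(s)*\Ring(x)\cong\Ring(sx)$.
\end{proof}

The objects $\Ring(\lambda)$ generate $D^b(\Lat^\bullet(X_J))$. By d\'evissage and (D1), $\Phi^\bullet$ is therefore an equivalence as soon as
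\begin{equation}\label{eq:vanishing}
\Hom_{D^b(\Lat^\bullet(X_J))}(B,B'[i])=0\quad\text{for }i>0,
\end{equation}
for all $B,B'$ of the form $\pi_J(B_{s_1}*\dots*B_{s_k})$.

\subsubsection{The Bruhat orientation}
\begin{Prop}\label{Prop:Bruhat}
The functor $\Phi^-$ is an equivalence.
\end{Prop}
\begin{proof}
No Bruhat arrow ends at $1\in W^a$, so we can put $1$ last in an enumeration. Thus $\Hom(M,\Ring(1))=\Hom_\Ring(\gr_1M,\Ring)$ for $M\in\Lat^-(X_\varnothing)$. By adjunction, for $L\in\Lat^-(X_J)$,
\begin{equation}\label{eq:Hom}
\Hom\bigl(L,\pi_J(B_{s_1}*\dots*B_{s_k})\bigr)=\Hom_\Ring\bigl(\gr_1(B_{s_k}*\dots*B_{s_1}*\pi^JL),\Ring\bigr).
\end{equation}
The right side is exact in $L$ by Lemma \ref{Lem:functors}. So the objects of ${}_J\SBim$ are injective in $\Lat^-(X_J)$, and (\ref{eq:vanishing}) holds.
\end{proof}

\begin{Rem}\label{Rem:action}
By (\ref{eq:Hom}), the Hom modules in ${}_J\SBim$ are free. So, in the definition of ${}_J\Hecke_\C$, we may replace $\C$ by the Koszul dg algebra over $\Ring$, whose odd generators $\eta_\xi$ have differentials $\xi\in\hat\h$. On $\Delta^-(s)$ and on $\nabla^-(s)$, left multiplication by $\xi$ is homotopic to right multiplication by $s\xi$. The homotopy $h_\xi$ is $\partial_s(\xi)/2$ times the differential of the other complex, and $h_\xi h_{\xi'}=0$ for degree reasons. Sending $\eta_\xi$ to $\eta_{s\xi}+h_\xi$ lifts right convolution with these complexes to dg functors. This gives the action of the braid generators on ${}_J\Hecke_\C$, and (\ref{eq:action}) holds by construction.
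\end{Rem}

\subsection{The stabilized orientation}
\begin{Thm}\label{Thm:Hecke}
The functor $\Phi^{st}:{}_J\Hecke_\Ring\to D^b(\Lat^{st}(X_J))$ is an equivalence.
\end{Thm}
\begin{proof}
{\it Step 1}. For $C\subset X_J$, let $\Wak_C^\bullet\subset{}_J\Hecke_\Ring$ be the extension closure of the $\Delta_\Ring^\bullet(\lambda)$, $\lambda\in C$. By Lemma \ref{Lem:standards} and (D1), $\Phi^\bullet$ restricts to a functor $\Wak_C^\bullet\to\Lat_C^\bullet$. Conflations are exact sequences of bimodules, so this restriction is just the zeroth cohomology $H^0$ of a complex of bimodules. Consider the following statement.
\begin{itemize}
\item[($*$)] The functor $H^0:\Wak_C^\bullet\to\Lat_C^\bullet$ is an equivalence. Every conflation in $\Lat_C^\bullet$ is isomorphic to the image of the first two arrows of a distinguished triangle with terms in $\Wak_C^\bullet$.
\end{itemize}
For the Bruhat orientation, ($*$) follows from Proposition \ref{Prop:Bruhat}.

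{\it Step 2}. We prove ($*$) for the stabilized orientation. We may assume that $C$ is finite. For sufficiently dominant $\nu$, the autoequivalence $?*J_{-\nu}$ sends $\Delta^{st}_\Ring(\lambda)$ to $\Delta^-_\Ring(\lambda+d\nu)$ for all $\lambda\in C$. So it identifies $\Wak^{st}_C$ with $\Wak^-_{C+d\nu}$.

The functor $?*\Ring(t_{-\nu})$ shifts supports by $d\nu$ and twists the right action of $\Ring$ by $t_\nu$. It preserves (L1), and by (T) it is an equivalence of exact categories $\Lat_C^{st}\to\Lat^-_{C+d\nu}$.

By Lemma \ref{Lem:standards}, $J_{-\nu}=\Delta^-(t_{-\nu})$ is quasi-isomorphic to $\Ring(t_{-\nu})$. Soergel bimodules are free as right modules, so we get a natural isomorphism
$$H^0(M*J_{-\nu})\cong H^0(M)*\Ring(t_{-\nu}).$$
Thus ($*$) for $(st,C)$ follows from ($*$) for $(-,C+d\nu)$.

{\it Step 3}. Put $\Wak=\Wak^{st}_{X_J}$ and let $M,N\in\Wak$. By (D1), a morphism $\delta:\Phi^{st}M\to\Phi^{st}N[1]$ comes from a conflation and is determined by it. By Step 2, this conflation lifts to a triangle $N\to M'\to M\to N[1]$. Hence $\delta$ is the image of a morphism $M\to N[1]$.

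{\it Step 4}. Now we prove (\ref{eq:vanishing}). By (\ref{eq:triangles}) and (\ref{eq:recursion}), $B_s*\Delta^{st}(x)$ is an extension of $\Delta^{st}(x)$ and $\Delta^{st}(sx)$ in some order. By induction on the number of factors, $B$ and $B'$ lie in $\Wak$. By (D2) and Step 2, any morphism $\Phi^{st}B\to\Phi^{st}B'[i]$ factors as
$$\Phi^{st}M_0\to\Phi^{st}M_1[1]\to\dots\to\Phi^{st}M_i[i],$$
where $M_j\in\Wak$, $M_0=B$ and $M_i=B'$. By Step 3 each arrow lifts to ${}_J\Hecke_\Ring$. The composition of the lifts lies in $\Hom_{K^b({}_J\SBim)}(B,B'[i])$, which is zero.
\end{proof}

\section{Quantum category $\OCat$}
\subsection{Quantum group}\label{SS_quantum}
We follow the conventions of \cite{Ja}. The simple roots are $\alpha_1,\dots,\alpha_r$, and $v_i=v^{(\alpha_i,\alpha_i)/2}$. Let $\Acal$ be the local ring of $\C[v]$ at $\epsilon$. The elements $v_i-v_i^{-1}$ are units in $\Acal$. Let $U$ be the mixed form over $\Acal$, and let $U^-$ and $U^+$ be its subalgebras generated by the $F_i$ and by the $E_i^{(n)}$, respectively. Write $\mathsf{p}$ for Kostant's partition function. We use four classical facts.

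\begin{itemize}
\item[(Q1)] \emph{PBW theorem} (\cite[\S1.7]{DCK}, \cite[\S\S9--10]{DCP}, \cite[\S6]{Lu}). We have $U=U^-\otimes\Acal[K_\nu]\otimes U^+$. The components $U^-_{-\beta}$ and $U^+_\beta$ are free of rank $\mathsf{p}(\beta)$, and $U^-$ is an iterated Ore extension of $\Acal$. Hence, for a regular local $\Acal$-algebra $S$, the algebra $U_S^-$ is a Noetherian domain of finite global dimension \cite[1.2.9, 7.5.3]{MR}.

\item[(Q2)] \emph{Drinfeld pairing} (\cite[6.15, 6.17, 8.29--8.30]{Ja}). There are operators $r_i,r_i'$ on $U^-$ that act on a word in the $F_j$ by summing over the deletions of one letter $F_i$. The coefficient is $v^{(\alpha_i,\gamma)}$, where $-\gamma$ is the weight of the subword to the left (for $r_i$) or to the right (for $r_i'$) of that letter. They satisfy
$$E_iu-uE_i=\frac{K_ir_i(u)-r_i'(u)K_i^{-1}}{v_i-v_i^{-1}}.$$
There are perfect pairings $U^+_\beta\times U^-_{-\beta}\to\Acal$ with $(1|1)=1$, $(E_ix|u)=(x|r_iu)$ and $(xE_i|u)=(x|r_i'u)$. (Perfectness holds because the two PBW bases are dual up to units of $\Acal$.)

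\item[(Q3)] \emph{Shapovalov determinant} (\cite[Proposition 1.9]{DCK}). Consider the Verma module whose generator $\mathbf 1$ has indeterminate eigenvalues $k_\nu$ under the $K_\nu$. Up to a monomial in the $k_\nu$ and a factor in $\C(v)^\times$, the form $(x,u)\mapsto xu\mathbf 1/\mathbf 1$ on $U^+_\beta\times U^-_{-\beta}$ has determinant
$$\prod_{\alpha>0}\prod_{m\geqslant1}\bigl(1-k_\alpha^2v^{(2\rho,\alpha)-m(\alpha,\alpha)}\bigr)^{\mathsf{p}(\beta-m\alpha)}.$$

\item[(Q4)] \emph{Frobenius map} (\cite[Theorem 8.10]{Lu}). Let $\n\subset\g$ be the positive nilpotent subalgebra, with Chevalley generators $e_i$. There is a surjective homomorphism $\operatorname{Fr}:U_\epsilon^+\to U(\n)$ sending $E_i^{(dn)}$ to $e_i^n/n!$ and the other divided powers to $0$.
\end{itemize}

Identify the Verma module in (Q3) with $U^-$, and put $k_i=k_{\alpha_i}$. By (Q2), the transpose of the action of $E_i$ is the operator
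\begin{equation}\label{eq:D}
D_ix=\frac{k_iv^{-(\alpha_i,\gamma)}E_ix-k_i^{-1}xE_i}{v_i-v_i^{-1}},\qquad x\in U^+_\gamma.
\end{equation}
Its two summands commute up to the factor $v_i^{-2}$. By the quantum binomial theorem, the transpose of $E_i^{(n)}$ is
\begin{equation}\label{eq:Dn}
D_i^{(n)}x=\sum_{j=0}^n\frac{(-1)^{n-j}k_i^{2j-n}v^{-j(\alpha_i,\gamma)}v_i^{-j(n-1)}}{(v_i-v_i^{-1})^n}\,E_i^{(j)}xE_i^{(n-j)}.
\end{equation}
These formulas specialize to all the Verma modules below.

\subsection{Standardly filtered modules}\label{SS_filtered}
Make $\Ring$ an $\Acal$-algebra by $v\mapsto q:=\epsilon\exp(2\pi\sqrt{-1}\hbar/d)$. In this subsection $S$ is a localization of $\Ring$ at a prime ideal, or the residue field of one. The category $\OCat_S$ consists of the finitely generated $\Lambda_0$-graded $U_S$-modules with weights bounded above, in which $K_\nu$ acts in weight $\lambda$ by
$$q^{(\lambda,\nu)}\exp\bigl(2\pi\sqrt{-1}\,(\nu,\cdot)\bigr).$$
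Here $(\nu,\cdot)\in\h\subset\Ring$. These modules are finitely generated over $U_S^-$, so $\OCat_S$ is abelian.

For $\lambda\leqslant\kappa$, let $P_\kappa(\lambda)$ be induced from the quotient $\bigoplus_{\beta\leqslant\kappa-\lambda}U^+_{S,\beta}$ of $U_S^+$, with the generator placed in weight $\lambda$. It surjects onto $\Delta_S(\lambda)$, and
\begin{equation}\label{eq:proj}
\Hom(P_\kappa(\lambda),M)=M_\lambda\quad\text{if all weights of $M$ are}\leqslant\kappa.
\end{equation}
Every such $M$ is a quotient of a finite sum of modules $P_\kappa(\lambda)$. It follows that $\Hom$ and $\Ext^1$ commute with localization.

Let $\OCat_S^\Delta$ consist of the modules that are graded free over $U_S^-$. It contains the $P_\kappa(\lambda)$. For $M\in\OCat_S^\Delta$ put $G_\lambda M:=(M/\sum_iF_iM)_\lambda$. Refine the dominance order to a total order, and for each $\lambda$ take the submodule generated by the weights that are at least $\lambda$. This is a functorial finite filtration of $M$ with subquotients
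\begin{equation}\label{eq:filtration}
\Delta_S(\lambda)\otimes_SG_\lambda M.
\end{equation}
So $\OCat^\Delta_S$ is the category of modules filtered by Verma modules. A three-term complex in it is short exact if and only if it is so after applying every $G_\lambda$. One direction holds because short exact sequences split over $U^-_S$, and the other follows from the filtration.

Graded projective $U_S^-$-modules are graded free, since $S$ is local. So $\OCat_S^\Delta$ is closed under kernels of surjections, and by (Q1) it contains all sufficiently high syzygies. Hence each object of $\OCat_S$ has a finite resolution by objects of $\OCat_S^\Delta$. We conclude:
\begin{itemize}
\item[(R)] $D^b(\OCat_S^\Delta)\xrightarrow{\sim}D^b(\OCat_S)$, and $D^{b,\leqslant0}(\OCat_S)$ is the extension closure of the $\Delta_S(\lambda)[n]$, $n\geqslant0$.
\end{itemize}

\subsection{Whittaker coinvariants}
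\subsubsection{Definition}
Let $\mathcal{T}$ be the quantum torus over $\Acal$ with invertible generators $y_i$ of degree $-\alpha_i$ and relations $y_jy_i=v^{(\alpha_i,\alpha_j)}y_iy_j$ for $i<j$. For $\beta=\sum n_i\alpha_i$ put $E^{(\beta)}=E_1^{(n_1)}\cdots E_r^{(n_r)}$, and for $u\in U^-_{-\beta}$ set
$$\psi(u):=\prod_iv_i^{-n_i(n_i-1)/2}\cdot(E^{(\beta)}|u)\,y_1^{n_1}\cdots y_r^{n_r}.$$
To evaluate this on a word, use (Q2) to delete all letters $F_1$, then all letters $F_2$, and so on. The letters $F_i$ contribute $v_i^{n_i(n_i-1)/2}$ among themselves. Each $F_j$ standing to the left of an $F_i$, with $j>i$, contributes $v^{(\alpha_i,\alpha_j)}$. Hence $\psi(F_{i_1}\cdots F_{i_m})=y_{i_1}\cdots y_{i_m}$, and $\psi:U^-\to\mathcal{T}$ is an algebra homomorphism. It is a case of Feigin's homomorphism (see \cite{Be}), and it plays the role of Sevostyanov's character \cite{Se} in \cite{Lo}.

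For $M\in\OCat_S$ we take a degree zero part:
$$\Wh(M):=(\mathcal{T}\otimes_{U^-}M)_0.$$
This functor is right exact, is exact on $\OCat_S^\Delta$, and commutes with base change. Also $\Wh(\Delta_S(\lambda))\cong S$.

\subsubsection{Faithfulness}
\begin{Prop}\label{Prop:faithful}
The functor $\Wh$ is faithful on $\OCat^\Delta_\C$.
\end{Prop}
\begin{proof}
{\it Step 1}. A nonzero morphism in $\OCat_\C^\Delta$ induces a nonzero morphism between some Verma subquotients. By exactness, it suffices to treat a nonzero morphism $\Delta_\C(\mu)\to\Delta_\C(\lambda)$. It is right multiplication by a homogeneous element $u\in U_\epsilon^-$, and we need $\psi(u)\neq0$. Since $\psi$ is multiplicative, it is enough to find $z$ with $\psi(z)\neq0$ in the submodule $U_\epsilon^-u\subset\Delta_\C(\lambda)=U_\epsilon^-$.

{\it Step 2}. Let $Y\subset U_\epsilon^-$ be the annihilator of $\ker\operatorname{Fr}$ under the pairing. Its nonzero components are $Y_{-d\beta}=U(\n)_\beta^*$. The kernel of $\operatorname{Fr}$ is a two-sided ideal, so (\ref{eq:Dn}) shows that $Y$ is stable under the action of $U^+_\epsilon$. Since $d$ is odd and $k_i^d=\epsilon^d=1$, the same formula gives
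\begin{equation}\label{eq:Fr}
\operatorname{Fr}(D_i^{(d)}x)=c_i\,[e_i,\operatorname{Fr}(x)]\quad\text{with }c_i\in\C^\times.
\end{equation}

{\it Step 3}. Let $N=\dim\n$, and let $p(n)$ be the dimension of the span of the words of length at most $n$ in $U_\epsilon^-$. By (Q1), $p(n)\sim cn^N$ with $c>0$. Let $u$ be a combination of words of length $h$. Since $U^-_\epsilon$ is a domain, $U_\epsilon^-u$ meets this span in codimension $p(n)-p(n-h)=o(n^N)$. The space $Y$ meets it in dimension $p(\lfloor n/d\rfloor)\sim c(n/d)^N$. Therefore $Y\cap U_\epsilon^-u\neq0$.

Take a nonzero $z$ of maximal weight in this intersection. It is killed by all $E_i^{(n)}$, $n>0$. Say $z\in U(\n)_\beta^*$. By (\ref{eq:Fr}), $z$ is invariant under the adjoint action of $\n$.

{\it Step 4}. Symmetrization identifies the invariant functionals on $U(\n)_\beta$ with the $\n$-invariant polynomials of weight $-\beta$ on $\n$. The ratio of two such polynomials is invariant under the Borel subgroup, which has a dense orbit in $\n$ \cite{Ko}. So these functionals form a space of dimension at most one. For $\beta=\sum n_i\alpha_i$, one of them is the coefficient of $e_1^{n_1}\cdots e_r^{n_r}$ in the commutative quotient $U(\n/[\n,\n])$. Thus $z$ is a nonzero multiple of it. Then $(E^{(d\beta)}|z)\neq0$, that is, $\psi(z)\neq0$.
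\end{proof}

\subsection{Ext's between standards}
\begin{Lem}\label{Lem:Ext}
The modules $\Delta_\F(\lambda)$ are simple, and $\Ext^1$ between any two of them vanishes. The module $\Ext^1(\Delta_\Ring(\lambda),\Delta_\Ring(\mu))_\p$ has length one if $\p=(a)$ for an affine root $a$ with $\lambda=s_a\cdot\mu<\mu$. Otherwise it is zero.
\end{Lem}
\begin{proof}
{\it Step 1}. By (\ref{eq:D}), $k_\beta$ times the form in (Q3) is a polynomial in the $k_i$. Its constant term is a unit multiple of the perfect pairing $(x|u)$. So the unspecified factor from $\C(v)^\times$ in (Q3) is a unit of $\Acal$.

Specialize to $\Delta_\Ring(\mu)$. The factor indexed by $(\alpha,m)$ becomes
$$1-q^{(\alpha,\alpha)(\langle\mu+\rho,\alpha^\vee\rangle-m)}\exp\bigl(2\pi\sqrt{-1}(\alpha,\alpha)\alpha^\vee\bigr).$$
As $d$ is prime to $(\alpha,\alpha)$, this is a unit unless $\langle\mu+\rho,\alpha^\vee\rangle-m=dk$ with $k\in\Z$. In that case it is a unit multiple of $a=\alpha^\vee+k\hbar$, and $\mu-m\alpha=s_a\cdot\mu$. The form defines a map $\sigma_{\mu,\lambda}:\Delta_\Ring(\mu)_\lambda\to\Hom_\Ring(U^+_{\Ring,\mu-\lambda},\Ring)$, and up to a unit we have
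\begin{equation}\label{eq:det}
\det\sigma_{\mu,\lambda}=\prod_{a:\ s_a\cdot\mu<\mu}a^{\mathsf{p}(s_a\cdot\mu-\lambda)}.
\end{equation}
Over a field, the kernels of the $\sigma_{\mu,\lambda}$ make up the radical of the Verma module. So $\Delta_\F(\mu)$ is simple.

{\it Step 2}. In an extension of $\Delta_\Ring(\lambda)$ by $\Delta_\Ring(\mu)$, lift the generator to a vector $w$ of weight $\lambda$. Unless $\lambda<\mu$, this vector is singular and the extension splits. If $\lambda<\mu$, the functional $x\mapsto xw$ on $U^+_{\Ring,\mu-\lambda}$ is well defined modulo the image of $\sigma_{\mu,\lambda}$. Suppose it vanishes for some choice of $w$. Then for $x$ of weight $\gamma>0$ we have $xw\in\ker\sigma_{\mu,\lambda+\gamma}=0$, so $w$ is singular. We obtain an embedding
\begin{equation}\label{eq:coker}
\Ext^1(\Delta_\Ring(\lambda),\Delta_\Ring(\mu))\hookrightarrow\operatorname{coker}\sigma_{\mu,\lambda}.
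\end{equation}
In particular, this $\Ext^1$ is torsion, which proves the claim over $\F$.

{\it Step 3}. Let $\lambda<\mu$, and let $\kf$ be the residue field of $\Ring_\p$. Multiplication by a uniformizer on $\Delta_{\Ring_\p}(\mu)$ gives a long exact sequence. It identifies the socle of the localized $\Ext^1$ with $\Hom(\Delta_\kf(\lambda),\Delta_\kf(\mu))$. By (\ref{eq:det}), $\Delta_\kf(\mu)$ is simple unless $\p=(a)$ with $\mu':=s_a\cdot\mu<\mu$.

In that case $\Delta_\kf(\mu')$ is simple, because $s_a\cdot\mu'>\mu'$. The corank of $\sigma_{\mu,\nu}$ over $\kf$ is at most the order of vanishing $\mathsf{p}(\mu'-\nu)$ of its determinant, and it is positive for $\nu=\mu'$. So the radical of $\Delta_\kf(\mu)$ has highest weight $\mu'$, contains $\Delta_\kf(\mu')$, and by the bound equals it. Hence the Hom space is nonzero exactly when $\lambda=\mu'$. For this $\lambda$, the right side of (\ref{eq:coker}) has length one at $\p$.
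\end{proof}

\subsection{Standardly filtered modules as lattices}
For $M\in\OCat_\Ring^\Delta$, Lemma \ref{Lem:Ext} shows that $M_\F$ is a direct sum of simple Verma modules. Its isotypic decomposition makes $\Wh(M)$ a lattice over $X=\Lambda_0$, with $\Wh(\Delta_\Ring(\lambda))\cong\Ring(\lambda)$. After tensoring with $\F$, the resulting functor is fully faithful.

\begin{Thm}\label{Thm:quantum}
The functor $\Wh$ is an equivalence of exact categories $\OCat_\Ring^\Delta\xrightarrow{\sim}\Lat^{st}(\Lambda_0)$.
\end{Thm}
\begin{proof}
{\it Step 1}. We check that $\Wh(M)\in\Lat^{st}(\Lambda_0)$. The filtration (\ref{eq:filtration}) gives (L2), with $\gr_\lambda\Wh(M)\cong G_\lambda M$. This also shows that $\Wh$ preserves and reflects exactness.

If $\p$ is not generated by an affine root, then $M_\p$ is a sum of Verma modules by Lemma \ref{Lem:Ext}, and (L1) is clear. If $\p=(a)$, then $M_\p$ decomposes according to the orbits of $s_a$. The summand for an orbit $\{\lambda<\mu\}$ is an extension of a sum of copies of $\Delta_{\Ring_\p}(\lambda)$ by a sum of copies of $\Delta_{\Ring_\p}(\mu)$. Its class is killed by $a$. So $a$ times the projector onto the $\lambda$-isotypic component preserves $M_\p$. This proves (L1).

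{\it Step 2}. Let $P=P_\kappa(\lambda)$, and let $N\in\OCat_\Ring^\Delta$ have weights $\leqslant\kappa$. By (\ref{eq:proj}), $\Hom(P,N)$ is free and commutes with reduction modulo $\m$. By Proposition \ref{Prop:faithful}, the map of free modules
\begin{equation}\label{eq:split}
\Hom(P,N)\to\Hom_\Ring(\Wh P,\Wh N)
\end{equation}
is injective modulo $\m$. So it is \emph{split injective}. Over $\F$ its image is the space of maps respecting the decompositions. Being a direct summand, the image of (\ref{eq:split}) therefore consists of all morphisms of lattices.

Now let $M\in\OCat^\Delta_\Ring$ be arbitrary. A morphism $\Wh M\to\Wh N$ comes from a unique $f:M_\F\to N_\F$. Choose a surjection onto $M$ from a sum of modules $P_\kappa(\lambda)$, with $\kappa$ large. By the case just treated, its composition with $f$ lands in $N$. So $f(M)\subset N$, and $\Wh$ is fully faithful.

{\it Step 3}. We show by induction on the rank that every $L\in\Lat^{st}(\Lambda_0)$ is in the essential image. Choose $\lambda$ minimal in the support of $L$, and $\kappa$ above the support. A surjection $\gr_\lambda L\to\Ring$ gives a conflation $L'\to L\to\Ring(\lambda)$. By induction $L'=\Wh N$. Put $P=P_\kappa(\lambda)$. We claim that the natural map $\Wh P\to\Ring(\lambda)$ lifts to a morphism of lattices $\Wh P\to L$.

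We first find a lift $g_\p$ over each $\Ring_\p$. Take $l\in L_\p$ mapping to $1$. If we can choose $l\in L^\lambda$, the conflation splits over $\Ring_\p$ and there is nothing to do. Otherwise, applying an idempotent of $Z_\p$, we find that $\p=(a)$ and that we may take $l=l^\lambda+l^\mu$ with $\mu=s_a\cdot\lambda$ and $\lambda<\mu\leqslant\kappa$. By (L1), $al^\mu\in L_\p$.

Lemma \ref{Lem:Ext} provides an extension $Q$ of $\Delta_\Ring(\lambda)$ by $\Delta_\Ring(\mu)$ that does not split at $\p$. By Step 2, $\Wh Q$ does not split at $\p$ either. Take $w=w^\lambda+w^\mu\in(\Wh Q)_\p$ mapping to $1$. Then $aw^\mu$ lies in $(\Wh Q)_\p$ and $w^\mu$ does not. So $w,aw^\mu$ is a basis, and $w^\lambda\mapsto l^\lambda$, $w^\mu\mapsto l^\mu$ defines a morphism $(\Wh Q)_\p\to L_\p$ over $\Ring(\lambda)_\p$. By (\ref{eq:proj}), the map $P\to\Delta_\Ring(\lambda)$ lifts to $Q$. Composing, we get $g_\p$.

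{\it Step 4}. We glue these lifts. The cokernel $H$ of (\ref{eq:split}) is free. Choose any $\Ring$-linear lift $g:\Wh P\to L$. The difference $g-g_\p$ takes values in $L'_\p$, so it has a class in $H_\p$. Each $g_\p-g_{\p'}$ respects the decompositions over $\F$, so all these classes agree in $H_\F$. By (\ref{eq:Hartogs}), they are represented by a single $h\in\Hom_\Ring(\Wh P,L')$. Then $g-h$ is a lift that respects the decompositions. This proves the claim.

Let $K$ be the kernel of $P\to\Delta_\Ring(\lambda)$. The lift restricts to a morphism $\Wh K\to\Wh N$, which comes from a morphism $K\to N$ by Step 2. The pushout $M$ of $P$ and $N$ along $K$ is an extension of $\Delta_\Ring(\lambda)$ by $N$. The induced morphism $\Wh M\to L$ is an isomorphism by the five lemma.
\end{proof}

\begin{Cor}\label{Cor:blocks}
For $S=\Ring,\C$ we have $\OCat_S=\bigoplus_\Xi\OCat_S^\Xi$. The functor $\Wh$ induces an equivalence $D^b(\OCat_\Ring^\Xi)\cong D^b(\Lat^{st}(\Xi))$.
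\end{Cor}
\begin{proof}
The indicator function of an orbit lies in every $Z_\p$. So $\Lat^{st}(\Lambda_0)$, and hence $\OCat^\Delta_\Ring$, decomposes by orbits. Presentations by the $P_\kappa(\lambda)$ extend the decomposition to $\OCat_\Ring$ and to its subcategory $\OCat_\C$. Each summand is the Serre span of its Verma modules. Now apply (R).
\end{proof}

\section{Main equivalence theorem}
\subsection{Proof of Theorem \ref{Thm:main}}
Take $\lambda_J=\lambda^\circ$, so that $X_J=\Xi$ and the coset $W_Jx$ corresponds to $x^{-1}\cdot\lambda^\circ$.

\begin{proof}
{\it Step 1}. Theorem \ref{Thm:Hecke} and Corollary \ref{Cor:blocks} give an equivalence $\Psi_\Ring$. It satisfies (1) by Lemma \ref{Lem:standards}. By construction, it is the termwise application of the $\Ring$-linear functor $T:=\Wh^{-1}:{}_J\SBim\to\OCat_\Ring^\Delta$.

{\it Step 2}. The functor $B\mapsto TB/\m TB$ factors through ${}_J\SMod$. Applying it termwise gives $\Psi_\C:{}_J\Hecke_\C\to D^b(\OCat_\C^\Xi)$. Objects of $\OCat^\Delta_\Ring$ are flat over $\Ring$, so $\Psi_\C(\overline{\Fc})\cong\C\otimes^L_\Ring\Psi_\Ring(\Fc)$. In particular, $\Psi_\C$ satisfies (1).

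The functor $\C\otimes^L_\Ring?$ is left adjoint to the natural functor $D^b(\OCat_\C)\to D^b(\OCat_\Ring)$. The module $TB'/\m TB'$ has a Koszul resolution by sums of copies of $TB'$, and by Step 1 there are no higher extensions from $TB$ to $TB'$. Therefore
$$\Hom_{D^b(\OCat_\C)}(\Psi_\C B,\Psi_\C B'[i])\cong\operatorname{Tor}^\Ring_{-i}(\Hom(B,B'),\C).$$
This is $\Hom(B,B')\otimes_\Ring\C$ for $i=0$. It vanishes for $i\neq0$, since $\Hom(B,B')$ is free. So $\Psi_\C$ is fully faithful. Its image contains the Verma modules, which generate $D^b(\OCat_\C^\Xi)$ by (R). Thus $\Psi_\C$ is an equivalence.

{\it Step 3}. We turn to (2). By (R) and (1), the preimage of $D^{b,\leqslant0}(\OCat_S^\Xi)$ is the extension closure of the $\Delta_S^{st}(\lambda)[n]$, $n\geqslant0$. By Lemma \ref{Lem:nonpositive}, it is contained in ${}_J\Hecke_S^{st,\leqslant0}$.

{\it Step 4}. Conversely, let $\Fc\in{}_J\Hecke_\C^{st,\leqslant0}$. Represent $\Psi_\C\Fc$ by a bounded complex $M$ in $\OCat^\Delta_\C$. By (\ref{eq:filtration}), $\Fc$ is an iterated extension of finitely many objects $\Delta_\C^{st}(\lambda)\otimes G_\lambda M$ with distinct $\lambda$. Here $G_\lambda M$ is a complex of vector spaces, hence a sum of shifts of $\C$. For sufficiently dominant $\nu$, the object $\Fc*J_{-\nu}$ is then an iterated extension of the $\Delta^-_\C(\lambda+d\nu)\otimes G_\lambda M$.

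The functor $\gr_\mu$ for the Bruhat orientation is $\Ring$-linear on ${}_J\SBim$. So it induces a triangulated functor $\Gamma_\mu:{}_J\Hecke_\C\to D^b(\operatorname{Vect}_\C)$. By Lemma \ref{Lem:standards}, $\Gamma_\mu$ sends $\Delta_\C^-(\mu)$ to $\C$ and kills $\Delta_\C^-(\mu')$ for $\mu'\neq\mu$. Hence $\Gamma_\mu$ takes ${}_J\Hecke_\C^{\leqslant0}$ to nonpositive complexes, and
$$G_\lambda M\cong\Gamma_{\lambda+d\nu}(\Fc*J_{-\nu})\in D^{b,\leqslant0}(\operatorname{Vect}_\C).$$
By (\ref{eq:filtration}) again, $M$ has no cohomology in positive degrees. This proves (2) for $S=\C$.

Finally, let $\Fc\in{}_J\Hecke_\Ring^{st,\leqslant0}$. Then $\overline{\Fc}\in{}_J\Hecke_\C^{st,\leqslant0}$ by (\ref{eq:action}), so $\C\otimes^L_\Ring\Psi_\Ring\Fc$ is nonpositive. Nakayama's lemma, applied to the weight spaces of the top cohomology, shows that $\Psi_\Ring\Fc$ is nonpositive.
\end{proof}

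\subsection{Remarks}
\begin{Rem}
Condition (L1) does not follow from the existence of a bimodule structure. The bimodules $\Ring(x)$ and $\Ring(xt_\nu)$ agree modulo $\hbar$, so they have extensions that do not split at $\p=(\hbar)$. Condition (L1) excludes these. On the quantum side they are excluded because $\hbar$ does not divide (\ref{eq:det}), which reflects the duality between $U^-$ and the divided power form $U^+$.
\end{Rem}

\begin{Rem}
Theorem \ref{Thm:Hecke} holds for every $J$ with $W_J$ finite. We obtain the t-structure for those $J$ that come from a block, which are the ones occurring in the main theorem. The construction in \cite[Section 4]{Lo} also provides it for the remaining $J$, and gives a coherent description of the regular heart. We do not reprove these additional statements.
\end{Rem}

\end{document}
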